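\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{sl}_2)}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\dom}{\mathfrak{U}}
\newcommand{\chamber}{\mathfrak{X}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sixj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}

\begin{document}

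\title[Associativity for the generic Virasoro VOA]{An elementary proof of associativity \\ in the first-row subcategory \\ for the generic Virasoro VOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koshida and Kyt\"ol\"a proved that the intertwining operators among the first-row modules of the generic Virasoro vertex operator algebra are associative, with the $6j$-symbols of $\Uq$ as coefficients. Their proof passes through a correspondence between the quantum group and multidimensional Coulomb gas integrals. We give a short proof of the same theorem, with the same normalizations and domains of convergence, which uses neither these integrals nor tensor category theory. A single estimate shows that all compositions of intertwining operators converge absolutely. Rearranging such series then reduces the theorem to the connection formula for the Gauss hypergeometric function.
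\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{The generic Virasoro VOA and its quantum group}

An intertwining operator of a vertex operator algebra (VOA) is a formal series, and two of them can be composed in two ways: as a product $\Y(w_2,x_2)\Y(w_1,x_1)w_0$, or as an iterate $\Y(\Y(w_2,x_2-x_1)w_1,x_1)w_0$. Associativity asserts that both series converge and that each product is a linear combination of iterates. In conformal field theory the coefficients are known as the fusion matrix.

Consider the Virasoro VOA at generic central charge, and its simple modules in the first row of the Kac table. Koshida and Kyt\"ol\"a \cite[Theorem~6.1]{KK22} proved that associativity holds for these modules, and that in an explicit normalization the fusion matrix consists exactly of the $6j$-symbols of $\Uq$. This theorem is the input for the equivalence of ribbon categories in \cite{Kos25}. The purpose of the present article is to prove it by elementary means. It appears below as Theorem~\ref{thm:main}.

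\subsubsection*{Methods}

The first-row modules $Q_\lambda$ are indexed by $\lambda\in\N=\{0,1,2,\dots\}$. The proof has three steps.

First, a composition of intertwining operators with any bracketing converges absolutely on an explicit domain. We expand it in the distance between two points that are bracketed together. The coefficients are compositions with one point fewer, so they converge by induction, and a differential equation in this one variable bounds their sum.

Second, when $w_2\in Q_1$, products and iterates are hypergeometric functions, and the theorem is an equality of two explicit matrices of size at most $2\times2$.

Third, we pass from $Q_\lambda$ to $Q_{\lambda+1}$ by inserting $Q_1$ at an extra point. The five bracketings of four inputs form a pentagon. Along four of its sides associativity is already known, and the fifth side is the statement for $Q_{\lambda+1}$. This step involves no calculation.

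\subsubsection*{Novelty and advantages of the approach}

The proof in \cite{KK22} starts from the quantum group method of \cite{KP20}, which attaches Coulomb gas integrals to highest weight vectors and establishes their differential equations and asymptotics. It goes on to construct Frobenius expansions of these integrals, and to identify them with products and with iterates by uniqueness theorems for partial differential equations of arbitrary order. None of this is needed here. In particular, the identification with Coulomb gas integrals is neither used nor reproved.

Beyond standard definitions, we quote four results: the Clebsch--Gordan rule, the singular vectors of \cite{BSA88}, Gauss's connection formula, and the fusion rules of Frenkel and Zhu \cite{FZ12}. The last of these only serves to define the operators that the theorem is about. The argument applies to all $\kappa\in\C\setminus\Q$, whereas \cite{KK22} assumes in addition that $\kappa>0$.

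\subsubsection*{Related works}

The idea of generating fusion matrices from the hypergeometric one is old in the physics literature. The pentagon relation for fusion matrices is due to Moore and Seiberg \cite{MS89}. Recursions for the braiding and fusion matrices of degenerate Virasoro fields, and their relation to $\Uq$, are found in \cite{FFK89,Ger90,CGR94,Run99}. Frenkel and Zhu \cite{FZ12} combine the hypergeometric case with an induction on $\lambda$ to prove locality for a VOA of central charge $26$.

Deriving convergence from regular singular equations for $C_1$-cofinite modules is Huang's method \cite{Hua05}. Convergence for arbitrary binary trees was proved by Moriwaki \cite{Mor22} in a general setting, and rearranging convergent series is also how the pentagon axiom is verified in \cite{HLZ}. Thus the novelty of Proposition~\ref{prop:conv} lies in its short proof. Our other observation is that this proposition suffices to run the pentagon recursion as a proof of associativity, with no prior knowledge that fusion matrices exist.

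There are also categorical routes to the duality, in \cite{CJORY21} for the Virasoro VOA and in \cite{CDN26} for $W$-algebras. They rest on the tensor category theory of \cite{HLZ} and on a comparison with affine Lie algebras. An abstract equivalence of categories determines the fusion matrix only up to a rescaling of the intertwining operators.

\section{Background on the quantum group}

This section fixes the conventions for the $6j$-symbols, which are those of \cite{KK22}. Throughout the article,
\[
\kappa\in\C\setminus\Q,\qquad t=\frac4\kappa,\qquad q=e^{\mathrm{i}\pi t},\qquad \delta=q-q^{-1},\qquad [n]=\frac{q^n-q^{-n}}{\delta}=\frac{\sin\pi tn}{\sin\pi t},
\]
and $[n]!=[1]\cdots[n]$. Note that $[n]\neq0$ for every integer $n\neq0$.

\subsection{Representations}

The Hopf algebra $\Uq$ has generators $E,F,K^{\pm1}$ and the coproduct
\[
K\mapsto K\otimes K,\qquad E\mapsto E\otimes K+1\otimes E,\qquad F\mapsto F\otimes1+K^{-1}\otimes F .
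\]
For $\lambda\in\N$, its irreducible representation $\M_\lambda$ has a basis $u_0,\dots,u_\lambda$ with
\[
Ku_j=q^{\lambda-2j}u_j,\qquad Fu_j=u_{j+1},\qquad Eu_j=[j][\lambda+1-j]\,u_{j-1},
\]
where $u_{-1}=u_{\lambda+1}=0$. By the Clebsch--Gordan rule \cite[Chapter~VII]{Kas95}, $\M_\lambda\otimes\M_\mu$ is the direct sum of one copy of $\M_\sigma$ for each $\sigma$ in
\[
\Sel(\lambda,\mu)=\{\lambda+\mu-2n \mid n=0,1,\dots,\min(\lambda,\mu)\}.
\]
For $\sigma=\lambda+\mu-2n$, the embedding $\iota^{\lambda,\mu}_\sigma\colon\M_\sigma\to\M_\lambda\otimes\M_\mu$ is normalized by
\begin{equation}\label{eq:iota}
\iota^{\lambda,\mu}_\sigma(u_0)=\frac1{\delta^{n}}\sum_{i+j=n}(-1)^j\,q^{j(\mu+1-j)}\,\frac{[\lambda-i]!\,[\mu-j]!}{[\lambda]!\,[\mu]!\,[i]!\,[j]!}\;u_i\otimes u_j .
\end{equation}

\subsection{The quantum $6j$-symbols}

The two ways of decomposing $\M_{\lambda_2}\otimes\M_{\lambda_1}\otimes\M_{\lambda_0}$ give two bases for the homomorphisms from $\M_{\lambda_\infty}$ into it. The \term{$6j$-symbols} are the entries of the change of basis,
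\begin{equation}\label{eq:6j}
(\id\otimes\iota^{\lambda_1,\lambda_0}_\varsigma)\circ\iota^{\lambda_2,\varsigma}_{\lambda_\infty}
=\sum_\mu\sixj{\lambda_2}{\lambda_1}{\mu}{\lambda_0}{\lambda_\infty}{\varsigma}
(\iota^{\lambda_2,\lambda_1}_\mu\otimes\id)\circ\iota^{\mu,\lambda_0}_{\lambda_\infty}.
\end{equation}
Here $\varsigma\in\Sel(\lambda_0,\lambda_1)\cap\Sel(\lambda_2,\lambda_\infty)$ and $\mu\in\Sel(\lambda_1,\lambda_2)\cap\Sel(\lambda_0,\lambda_\infty)$. We call such $\varsigma$ and $\mu$ \term{admissible}. Sums over $\mu$ always run over the admissible values.

\section{Generic Virasoro VOA}

We next collect the facts about modules and intertwining operators that will be used.

\subsection{First-row modules}

Let $c=13-6(t+t^{-1})$ and $h(\lambda)=\frac t4\lambda(\lambda+2)-\frac\lambda2$. For $\lambda\in\N$, the \term{first-row module} $Q_\lambda$ is the irreducible highest weight representation of the Virasoro algebra with central charge $c$ and highest weight $h(\lambda)$. We fix a highest weight vector $v_\lambda$. A vector $w$ has \term{level} $|w|=n$ if $L_0w=(h(\lambda)+n)w$. The graded dual $Q_\lambda'$ carries the action $\langle L_nw',w\rangle=\langle w',L_{-n}w\rangle$ and is isomorphic to $Q_\lambda$. Its highest weight vector $v'_\lambda$ is normalized by $\langle v'_\lambda,v_\lambda\rangle=1$.

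By \cite{BSA88}, see also \cite[Lemma~2.1]{FZ12}, there is a relation
\begin{equation}\label{eq:null}
\big(L_{-1}^{\lambda+1}+\cdots\big)v_\lambda=0,
\end{equation}
where the dots stand for a linear combination of monomials $L_{-p_1}\cdots L_{-p_r}$ with all $p_i\ge1$ and some $p_i\geq2$. For $\lambda=1$ it reads $L_{-1}^2v_1=tL_{-2}v_1$.

\begin{lem}\label{lem:cofinite}
Every vector of $Q_\lambda$ of level greater than $\lambda$ lies in $\sum_{p\ge2}L_{-p}Q_\lambda$.
\end{lem}

\begin{proof}
This subspace is stable under all $L_{-n}$, $n\geq1$, because $[L_{-1},L_{-p}]=(p-1)L_{-p-1}$. Hence it contains every $L_{-p_1}\cdots L_{-p_r}v_\lambda$ with some $p_i\ge2$. By \eqref{eq:null} it then also contains $L_{-1}^nv_\lambda$ for $n>\lambda$.
\end{proof}

\subsection{Normalized intertwining operators}

By \cite[Proposition~2.24]{FZ12}, the space of intertwining operators of type $\binom{Q_\sigma}{Q_\lambda\;Q_\mu}$ is one-dimensional if $\sigma\in\Sel(\lambda,\mu)$, and zero otherwise. For $\sigma=\lambda+\mu-2n\in\Sel(\lambda,\mu)$, let $\Y^\sigma_{\lambda,\mu}$ be the one normalized as in \cite{KK22}, namely
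\[
\langle v'_\sigma,\Y^\sigma_{\lambda,\mu}(v_\lambda,y)v_\mu\rangle=B^\sigma_{\lambda,\mu}\;y^{h(\sigma)-h(\lambda)-h(\mu)},
\]
\begin{equation}\label{eq:B}
B^\sigma_{\lambda,\mu}=\frac1{n!}\prod_{p=1}^n\frac{\Gamma(1+tp)\,\Gamma(1-t(\lambda+1-p))\,\Gamma(1-t(\mu+1-p))}{\Gamma(1+t)\,\Gamma(2-t(\sigma+n+2-p))}.
\end{equation}
Since $t\notin\Q$, this constant is finite and non-zero.

To write the Jacobi identity compactly, set for $n\in\Z$
\[
L^+_n(y)=\sum_{k\ge-1}\binom{n+1}{k+1}y^{n-k}L_k,\qquad
L^-_n(y)=\sum_{k\ge0}\binom{n+1}{k}y^{k}L_{n-k}.
\]
These correspond to the expansions of $(\zeta+y)^{n+1}$ for small and for large $\zeta$. Note that $L_n^-(0)=L_n$, and that $L_n^+(y)=L_n^-(y)$ when $n\ge-1$. The binomial theorem gives
\begin{equation}\label{eq:shift}
\sum_{k\ge0}\binom{n+1}{k}a^kL^\pm_{n-k}(y)=L_n^\pm(y+a),\qquad
\sum_{k\ge-1}\binom{n+1}{k+1}y^{n-k}L^+_k(a)=L^+_n(y+a),
\end{equation}
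where the right sides are expanded in non-negative powers of $a$. Every intertwining operator $\Y$ satisfies
\begin{align}
L_n\,\Y(u,y)w&=\Y(L^+_n(y)u,y)w+\Y(u,y)L_nw,\label{eq:J1}\\
L^-_n(-y)\,\Y(u,y)w&=\Y(L_nu,y)w+\Y(u,y)L^+_n(-y)w,\label{eq:J2}\\
\Y(L_{-1}u,y)&=\partial_y\Y(u,y).\label{eq:J3}
\end{align}
The first two formulas are components of the Jacobi identity for the conformal vector, and the third is the translation axiom \cite{FHL93}. By \eqref{eq:J1} with $n=0$, if $w',u,w$ have $L_0$-eigenvalues $\eta_\infty,\eta_1,\eta_0$, then $\langle w',\Y(u,y)w\rangle$ is a multiple of $y^{\eta_\infty-\eta_1-\eta_0}$.

\section{Compositions of intertwining operators}

In this section we prove that compositions with any bracketing converge absolutely. Section~\ref{sub:trees} sets up the notation, Section~\ref{sub:ward} gives Ward identities that are the same for all bracketings, and Section~\ref{sub:conv} contains the estimate.

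\subsection{Labelled trees and formal series}\label{sub:trees}

Fix $\lambda_0,\dots,\lambda_N,\lambda_\infty\in\N$. A \term{shape} is a complete bracketing of the word $N\cdots1\,0$, such as $3((21)0)$. We view it as a rooted binary tree in which each leaf and each vertex has one outgoing edge. A subtree consists of everything that leads to a given edge. A \term{labelled tree} $T$ is a shape with a label in $\N$ on each edge, such that the edge leaving leaf $i$ has label $\lambda_i$, the edge leaving the root has label $\lambda_\infty$, and at a vertex with incoming labels $\lambda,\mu$ the outgoing label lies in $\Sel(\lambda,\mu)$.

To $T$ we attach a homomorphism $\iota_T\colon\M_{\lambda_\infty}\to\M_{\lambda_N}\otimes\dots\otimes\M_{\lambda_0}$, and a formal series $\Y_T(w)$ with coefficients in $Q_{\lambda_\infty}$ which is linear in $w=w_N\otimes\dots\otimes w_0\in Q_{\lambda_N}\otimes\dots\otimes Q_{\lambda_0}$. For a single leaf, $\iota_T=\id$ and $\Y_T(w)=w$. Otherwise the root has a left branch $T_1$ with leaves $N,\dots,r$ and a right branch $T_0$ with leaves $r-1,\dots,0$. Denoting their outgoing labels by $\sigma_1$ and $\sigma_0$, we put
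\begin{equation}\label{eq:rec}
\iota_T=(\iota_{T_1}\otimes\iota_{T_0})\circ\iota^{\sigma_1,\sigma_0}_{\lambda_\infty},\qquad
\Y_T(w)=\Y^{\lambda_\infty}_{\sigma_1,\sigma_0}(\xi_1,x_r-x_0)\,\xi_0,
\end{equation}
where $\xi_1=\Y_{T_1}(w_N\otimes\dots\otimes w_r)$ and $\xi_0=\Y_{T_0}(w_{r-1}\otimes\dots\otimes w_0)$. The branches keep the numbering of their leaves.

Thus a vertex whose left and right branches have lowest leaves $r$ and $r'$ carries the formal variable $y=x_r-x_{r'}$. We call these $N$ differences the \term{variables of $T$}, and let $\partial_i=\partial/\partial x_i$ act through them. If $i$ is a leaf of the left branch and $j$ a leaf of the right branch, then
\begin{equation}\label{eq:expand}
x_i-x_j=y+(x_i-x_r)-(x_j-x_{r'}),
\end{equation}
and each bracket is a sum of variables of one branch. Integer powers of $\pm(x_i-x_j)$ are always expanded in non-negative powers of these two brackets. This turns each element of the ring $\sR=\C[(x_i-x_j)^{\pm1}\mid i\ne j]$ into a series, compatibly with products and derivatives.

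Let the $w_i$ be homogeneous, and write $|w|=\sum_i|w_i|$. The terms of $\Y_T(w)$ correspond to the choices of a level on each edge that leaves a vertex. The total degree of a term in the variables of a subtree is a constant plus the level on the edge leaving that subtree. These degrees determine the monomial, and they are bounded below, as they also are for elements of $\sR$. Consequently, all products and sums of series below have finitely many contributions to each monomial.

\subsection{Ward identities}\label{sub:ward}

A superscript $(i)$ indicates that an operator acts on the factor $Q_{\lambda_i}$.

\begin{lem}\label{lem:ward}
For every labelled tree $T$, every leaf $j$ and every $n\in\Z$,
\begin{equation}\label{eq:ward}
L^-_n(x_0-x_j)\,\Y_T(w)=\Y_T\big(L_n^{(j)}w\big)+\sum_{i\ne j}\Y_T\big(L^+_n(x_i-x_j)^{(i)}w\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:der}
\Y_T\big(L_{-1}^{(j)}w\big)=\partial_j\Y_T(w)\quad\text{for }j\geq1,\qquad
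\Y_T\big(L_{-1}^{(0)}w\big)=(\partial_0+L_{-1})\Y_T(w).
\end{equation}
\end{lem}

\begin{proof}
We use induction on the number of leaves, the case of one leaf being trivial. Write $\Y_T(w)=\Y(\xi_1,y)\xi_0$ as in \eqref{eq:rec}. If $j<r$, take \eqref{eq:J1} and $a=x_0-x_j$. If $j\geq r$, take \eqref{eq:J2} and $a=x_r-x_j$. In the chosen formula replace $n$ by $n-k$, multiply by $\binom{n+1}{k}a^k$, and sum over $k\geq 0$. By the first identity in \eqref{eq:shift}, the left side of \eqref{eq:ward} equals
\[
\begin{cases}
\Y\big(L^+_n(x_r-x_j)\xi_1,y\big)\xi_0+\Y(\xi_1,y)\,L^-_n(x_0-x_j)\xi_0&\text{if }j<r,\\[2pt]
\Y\big(L^-_n(x_r-x_j)\xi_1,y\big)\xi_0+\Y(\xi_1,y)\,L^+_n(x_0-x_j)\xi_0&\text{if }j\ge r.
\end{cases}
\]
The operator $L_n^-$ acts on the branch containing $j$, where the induction hypothesis turns it into the terms of \eqref{eq:ward} for that branch. The operator $L_n^+$ acts on the other branch, whose lowest leaf we denote by $b\in\{r,0\}$. It is a sum of multiples of $L_k$, $k\ge-1$. By the induction hypothesis at the leaf $b$, each such $L_k$ acts as $\sum_iL^+_k(x_i-x_b)^{(i)}$, summed over the leaves of this branch. The second identity in \eqref{eq:shift} now gives the remaining terms of \eqref{eq:ward}.

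For $j\ne0,r$, formula \eqref{eq:der} is the induction hypothesis. For $j=r$ it follows from the induction hypothesis and $\partial_r\Y_T(w)=\Y((\partial_r+L_{-1})\xi_1,y)\xi_0$, see \eqref{eq:J3}. For $j=0$ it then follows from $\sum_i\partial_i\Y_T(w)=0$ and \eqref{eq:ward} with $n=-1$.
\end{proof}

For $p\geq2$ and $w'\in Q'_{\lambda_\infty}$, the case $n=-p$ of \eqref{eq:ward} reads
\begin{equation}\label{eq:lower}
\begin{split}
\big\langle w',\Y_T(L_{-p}^{(j)}w)\big\rangle
={}&\sum_{k\ge0}\binom{1-p}{k}(x_0-x_j)^k\big\langle L_{p+k}w',\Y_T(w)\big\rangle\\
&-\sum_{i\ne j}\sum_{k\ge-1}\binom{1-p}{k+1}(x_i-x_j)^{-p-k}\big\langle w',\Y_T(L_k^{(i)}w)\big\rangle .
\end{split}
\end{equation}
The sums are finite, and on the right the argument of $\Y_T$ always has lower level than on the left. The order $p+k$ of each pole equals the drop in level.

Write $v=v_{\lambda_N}\otimes\dots\otimes v_{\lambda_0}$ and $v'=v'_{\lambda_\infty}$.

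\begin{cor}\label{cor:reduce}
For all $w$ and $w'$ there is a differential operator $D$ with coefficients in $\sR$ such that $\langle w',\Y_T(w)\rangle=D\langle v',\Y_T(v)\rangle$ simultaneously for all labelled trees $T$.
\end{cor}

\begin{proof}
Formula \eqref{eq:ward} with $j=0$ and $n\ge1$ removes a factor $L_{-n}$ from $w'$, so we may assume $w'=v'$. Then \eqref{eq:der} replaces a factor $L_{-1}^{(j)}$ of $w$ by $\partial_j$, and \eqref{eq:lower} removes a factor $L^{(j)}_{-p}$ with $p\ge2$. Both steps lower $|w|$. None of these formulas depends on $T$.
\end{proof}

\subsection{Absolute convergence}\label{sub:conv}

Let $\chamber$ be the chamber of real points $x_0<\dots<x_N$. The variables of any tree are positive on $\chamber$, and their powers are defined by the real logarithm. Let $\dom_T\subset\chamber$ be the convex open set where
\[
x_s-x_r<x_r-x_{r-1}\qquad\text{whenever $s,\dots,r$ are the leaves of the left branch of a vertex.}
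\]
All the sets $\dom_T$ contain the non-empty open set
\[
\dom=\{x\in\chamber\mid x_N-x_r<x_r-x_{r-1}\text{ for }r=1,\dots,N\}.
\]

\begin{prop}\label{prop:conv}
For every labelled tree $T$ and all $w,w'$, the series $\langle w',\Y_T(w)\rangle$ converges absolutely on $\dom_T$. So does the expansion of every element of $\sR$.
\end{prop}

\begin{proof}
Fix $x\in\dom_T$. For a series $f$, let $\|f\|\in[0,\infty]$ be the sum of the absolute values of its terms at $x$. For a vector or a matrix of series, add up the norms of the entries. This norm is submultiplicative. The two brackets in \eqref{eq:expand} have total norm at most $(x_s-x_r)+(x_{r-1}-x_{r'})<y$, so the geometric series for $(x_i-x_j)^{-1}$ has finite norm. This proves the claim about $\sR$.

For the matrix elements we use induction on $N$, the case $N=0$ being trivial. Choose two leaves $j$ and $j-1$ that are joined at a vertex. The variable $\eps=x_j-x_{j-1}$ of this vertex is the only one that involves $x_j$, so $\partial_j=\partial_\eps$. Take any integer $\Lambda\ge\lambda_0+\dots+\lambda_N$, and let $\Psi$ be the finite column vector with entries
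\[
\eps^{|w|}\,\langle w',\Y_T(w)\rangle,
\]
where $w$ and $w'$ run through the elements of level at most $\Lambda$ in homogeneous bases. It suffices to show that $\|\Psi\|<\infty$.

We claim that
\begin{equation}\label{eq:ode}
\eps\,\partial_\eps\Psi=A\Psi
\end{equation}
for a matrix $A$ over $\sR$ whose expansion contains no negative powers of $\eps$. By \eqref{eq:der}, it is enough to express $\eps^{|w|+1}\langle w',\Y_T(L^{(j)}_{-1}w)\rangle$ through the entries of $\Psi$ with such coefficients. If $|w|<\Lambda$, constant coefficients will do. If $|w|=\Lambda$, then $L_{-1}^{(j)}w$ has level greater than $\sum_i\lambda_i$. By Lemma~\ref{lem:cofinite} it is a sum of vectors $L^{(l)}_{-p}\tilde w$ with $p\ge2$ and $|\tilde w|=\Lambda+1-p$. For these, \eqref{eq:lower} gives the required expression, with coefficients that are constant multiples of
\[
\eps^p(x_0-x_l)^k\qquad\text{and}\qquad\Big(\frac{\eps}{x_i-x_l}\Big)^{p+k}.
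\]
The last fraction is $\pm1$ if $\{i,l\}=\{j,j-1\}$, and otherwise it is expanded in positive powers of $\eps$. This proves \eqref{eq:ode}.

Now sort the terms by the power of $\eps$. Then $A=\sum_{k\ge0}A_k$ and $\Psi=\sum_{n\ge0}\Psi_n$, where $A_k$ contains $\eps^k$ and $\Psi_n$ contains $\eps^{\Delta+n}$, for a fixed $\Delta\in\C$. We know that $\sum_k\|A_k\|=\|A\|<\infty$. Up to the power of $\eps$, the entries of $\Psi_n$ are matrix elements for the tree in which the leaves $j$ and $j-1$ are replaced by one leaf at $x_{j-1}$. Deleting $x_j$ preserves the inequalities that define the domain, so $\|\Psi_n\|<\infty$ by the induction hypothesis. Equation \eqref{eq:ode} gives
\[
|\Delta+n|\,\|\Psi_n\|\le\sum_{k=0}^n\|A_k\|\,\|\Psi_{n-k}\|.
\]
Choose $n_0$ such that $|\Delta+n|>2\|A\|$ for all $n>n_0$. Summing over $n_0<n\le M$, we see that the finite numbers $S_M=\sum_{n\le M}\|\Psi_n\|$ satisfy $S_M-S_{n_0}\le\frac12S_M$. Hence $\|\Psi\|\le2S_{n_0}<\infty$.
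\end{proof}

Each of these series is a monomial times a Laurent series in the variables of $T$. Since it converges absolutely on the open set $\dom_T$, its sum is analytic there and may be differentiated termwise. The identities of Section~\ref{sub:ward} between matrix elements therefore also hold between functions on $\dom_T$.

\section{Associativity of intertwining operators}

We state the theorem in Section~\ref{sub:statement}, verify it for $\lambda_2=1$ in Section~\ref{sub:base}, and deduce the general case in Section~\ref{sub:induction}.

\subsection{The setup and statement of associativity}\label{sub:statement}

\begin{thm}[{\cite[Theorem~6.1]{KK22}}]\label{thm:main}
Let $\lambda_0,\lambda_1,\lambda_2,\lambda_\infty\in\N$, let $\varsigma$ be admissible, and let $w_i\in Q_{\lambda_i}$ for $i=0,1,2$ and $w'\in Q'_{\lambda_\infty}$. In the formula
\begin{equation}\label{eq:main}
\begin{split}
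&\big\langle w',\,\Y^{\lambda_\infty}_{\lambda_2,\varsigma}(w_2,x_2)\,\Y^{\varsigma}_{\lambda_1,\lambda_0}(w_1,x_1)\,w_0\big\rangle\\
&\qquad=\sum_\mu\sixj{\lambda_2}{\lambda_1}{\mu}{\lambda_0}{\lambda_\infty}{\varsigma}
\big\langle w',\,\Y^{\lambda_\infty}_{\mu,\lambda_0}\big(\Y^\mu_{\lambda_2,\lambda_1}(w_2,x_2-x_1)w_1,\,x_1\big)\,w_0\big\rangle
\end{split}
\end{equation}
the series on the left converges absolutely for $0<x_1<x_2$, and those on the right converge absolutely for $0<x_2-x_1<x_1$. Their sums are analytic, and \eqref{eq:main} holds for $0<x_2-x_1<x_1$.
\end{thm}

The assertions about convergence are Proposition~\ref{prop:conv} for the shapes $2(10)$ and $(21)0$, with $x_0=0$. It remains to prove the following statement for each $\lambda\in\N$.
\begin{itemize}
\item[$(\mathrm A_\lambda)$] The identity \eqref{eq:main} holds for $\lambda_2=\lambda$, all other labels and all vectors.
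\end{itemize}
All our functions are translation invariant, so setting $x_0=0$ loses nothing. By Corollary~\ref{cor:reduce}, the statement $(\mathrm A_\lambda)$ therefore follows as soon as it is known for the highest weight vectors.

\subsection{The special case $\lambda_2=1$}\label{sub:base}

\begin{prop}\label{prop:base}
The statement $(\mathrm A_1)$ holds.
\end{prop}

\begin{proof}
Write $(\lambda_1,\lambda_0,\lambda_\infty)=(a,b,\nu)$. Since an admissible $\varsigma$ exists, there are $k,l,m\in\N$ with
\[
a+1=k+m,\qquad b+1=l+m,\qquad \nu+1=k+l .
\]
At most one of them is zero. Put $s=k+l+m$. The possible labels, with the conditions for their admissibility, are
\[
\begin{aligned}
\varsigma&=\nu-1\quad(k,l\ge1),&\qquad \varsigma&=\nu+1\quad(m\ge1),\\
\mu&=a+1\quad(l\ge1),&\qquad\mu&=a-1\quad(k,m\ge1).
\end{aligned}
\]
We index rows by $\varsigma$ and columns by $\mu$ in this order. We shall show that both the $6j$-symbols and the coefficients that express products through iterates are the admissible entries of
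\begin{equation}\label{eq:F}
\mathsf F=\begin{pmatrix}1&-\dfrac1{[k+m]}\\[12pt]\dfrac{[l][m]}{[k+l]}&\dfrac{[k][s]}{[k+l][k+m]}\end{pmatrix}.
\end{equation}

\smallskip\noindent\emph{Step 1: the $6j$-symbols.}
A vector $\sum_jz_j\otimes u_j\in(\M_1\otimes\M_a)\otimes\M_b$ that is annihilated by $E$ is determined by $z_0$, because $[j+1][b-j]\,z_{j+1}=-q^{b-2j}Ez_j$. Apply the homomorphisms on the left and on the right of \eqref{eq:6j} to $u_0$, and denote the resulting components $z_0$ by $p_\varsigma$ and $\hat p_\mu$. It suffices to check that $p_\varsigma=\sum_\mu\mathsf F_{\varsigma\mu}\hat p_\mu$.

The term $j=0$ of \eqref{eq:iota} is $g^\lambda_n\,(F^nu_0)\otimes u_0$, where $g^\lambda_n=\frac{[\lambda-n]!}{[\lambda]!\,[n]!\,\delta^n}$. Also
\[
\iota^{1,\lambda}_{\lambda+1}(u_0)=u_0\otimes u_0,\qquad
\iota^{1,\lambda}_{\lambda-1}(u_0)=\frac1\delta\Big(u_1\otimes u_0-\frac{q^\lambda}{[\lambda]}\,u_0\otimes u_1\Big),
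\]
and on $\M_1\otimes\M_a$ we have
\[
F^n(u_0\otimes u_j)=q^{-n}u_0\otimes u_{j+n}+[n]\,u_1\otimes u_{j+n-1},\qquad F^n(u_1\otimes u_j)=q^nu_1\otimes u_{j+n}.
\]
Put $e_0=u_0\otimes u_m$, $e_1=u_1\otimes u_{m-1}$ and $g=\frac{[k]!}{[a]!\,[m]!\,\delta^m}$. Using $q^{m-1}[a]-q^a[m-1]=[k]$ in the last line, we obtain for admissible labels
\begin{alignat*}{2}
p_{\nu-1}&=g^a_m\,e_0&&=\frac{g}{[k]}\,e_0,\\
p_{\nu+1}&=\frac{g^a_{m-1}}\delta\Big(e_1-\frac{q^{\nu+1}}{[\nu+1]}e_0\Big)&&=g\,[m]\Big(e_1-\frac{q^{k+l}}{[k+l]}e_0\Big),\\
\hat p_{a+1}&=g^{a+1}_m\,F^m(u_0\otimes u_0)&&=\frac{g}{[k+m]}\big(q^{-m}e_0+[m]e_1\big),\\
\hat p_{a-1}&=\frac{g^{a-1}_{m-1}}\delta\,F^{m-1}\Big(u_1\otimes u_0-\frac{q^a}{[a]}u_0\otimes u_1\Big)&&=g\,[m]\Big(e_1-\frac{q^k}{[k]}e_0\Big).
\end{alignat*}
Suppose that $k,l,m\geq1$. The first row of \eqref{eq:F} then amounts to $q^{-m}[k]+q^k[m]=[k+m]$, and the second row to
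\[
[l][m]+[k][s]=[k+l][k+m],\qquad q^k[s]-q^{-m}[l]=q^{k+l}[k+m].
\]
All three identities follow from the definition of $[n]$. In the remaining cases there is one admissible entry. If $m=0$, then $p_{\nu-1}=\hat p_{a+1}$. If $l=0$, then $p_{\nu+1}=\hat p_{a-1}$. If $k=0$, then $e_0=0$ and $p_{\nu+1}=[m]\hat p_{a+1}$. These agree with \eqref{eq:F}.

\smallskip\noindent\emph{Step 2: the hypergeometric equation.}
Let $f=\langle v',\Y_T(v)\rangle$, where $T$ has either shape. The relation $L_{-1}^2v_1=tL_{-2}v_1$, together with \eqref{eq:der} and \eqref{eq:lower}, gives the equation of \cite{BPZ84},
\[
\partial_2^2f=t\sum_{i=0,1}\Big(\frac{h(\lambda_i)}{(x_2-x_i)^2}+\frac{1}{x_2-x_i}\,\partial_i\Big)f .
\]
The function $f$ is translation invariant and homogeneous of degree $d=h(\nu)-h(1)-h(a)-h(b)$. At $(x_0,x_1,x_2)=(0,1,z)$ the equation therefore becomes
\[
f''+t\Big(\frac1z+\frac1{z-1}\Big)f'=t\Big(\frac{h(b)}{z^2}+\frac{h(a)}{(z-1)^2}+\frac d{z(z-1)}\Big)f .
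\]
Let $\Delta_\pm(\lambda)=h(\lambda\pm1)-h(\lambda)-h(1)$, that is, $\Delta_+(\lambda)=\frac t2\lambda$ and $\Delta_-(\lambda)=1-\frac t2(\lambda+2)$. The equation is Fuchsian, and its local solutions have the leading terms
\[
z^{\Delta_\pm(b)}\ \text{ at }0,\qquad(z-1)^{\Delta_\pm(a)}\ \text{ at }1,\qquad z^{\Delta_\pm(\nu\mp1)}\ \text{ at }\infty .
\]
At no point do the two exponents differ by an integer, so each leading term determines a unique Frobenius solution. Let $f_{\nu\mp1}$ be the two solutions at $\infty$, and $\hat f_{a\pm1}$ the two at $1$. Comparing leading terms, we see that the product with label $\varsigma$ is $Z_\varsigma f_\varsigma$ and the iterate with label $\mu$ is $\hat Z_\mu\hat f_\mu$, where
\[
Z_\varsigma=B^\nu_{1,\varsigma}B^\varsigma_{a,b},\qquad\hat Z_\mu=B^\mu_{1,a}B^\nu_{\mu,b}.
\]

A second order Fuchsian equation with three singular points is determined by its exponents. Hence $f_\varsigma=z^{tb/2-\alpha}(z-1)^{ta/2}\,{}_2F_1(\alpha,\beta;\gamma;1/z)$ with
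\[
(\alpha,\beta,\gamma)=\begin{cases}\big(tm,\;1-tl,\;2-t(k+l)\big)&\text{for }\varsigma=\nu-1,\\ \big(ts-1,\;tk,\;t(k+l)\big)&\text{for }\varsigma=\nu+1.\end{cases}
\]
In both cases $\gamma-\alpha-\beta=1-t(k+m)$. Gauss's connection formula \cite[Section~2.3]{AAR99} states that if $\gamma$ and $\gamma-\alpha-\beta$ are not integers, then for $0<\zeta<1$
\[
{}_2F_1(\alpha,\beta;\gamma;\zeta)=\frac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}\,\phi_1(\zeta)
+\frac{\Gamma(\gamma)\Gamma(\alpha+\beta-\gamma)}{\Gamma(\alpha)\Gamma(\beta)}\,(1-\zeta)^{\gamma-\alpha-\beta}\phi_2(\zeta),
\]
where $\phi_1$ and $\phi_2$ are holomorphic at $\zeta=1$ and equal to $1$ there. Thus $f_\varsigma=\mathsf C_{\varsigma,a+1}\hat f_{a+1}+\mathsf C_{\varsigma,a-1}\hat f_{a-1}$ with
\[
\mathsf C=\begin{pmatrix}
\dfrac{\Gamma(2-t(k+l))\,\Gamma(1-t(k+m))}{\Gamma(2-ts)\,\Gamma(1-tk)}&
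\dfrac{\Gamma(2-t(k+l))\,\Gamma(t(k+m)-1)}{\Gamma(tm)\,\Gamma(1-tl)}\\[14pt]
\dfrac{\Gamma(t(k+l))\,\Gamma(1-t(k+m))}{\Gamma(1-tm)\,\Gamma(tl)}&
\dfrac{\Gamma(t(k+l))\,\Gamma(t(k+m)-1)}{\Gamma(ts-1)\,\Gamma(tk)}
\end{pmatrix}.
\]
If $\varsigma$ is admissible and $\mu$ is not, then $\mathsf C_{\varsigma\mu}$ contains the factor $1/\Gamma(0)=0$. So each product is a linear combination of the admissible iterates, with the coefficients $Z_\varsigma\mathsf C_{\varsigma\mu}/\hat Z_\mu$.

\smallskip\noindent\emph{Step 3: the normalization.}
Put $G_n=\prod_{j=1}^n\frac{\Gamma(tj)}{\Gamma(t)}$, $H_n=\prod_{j=1}^n\Gamma(1-tj)$ and $J_n=\prod_{j=1}^n\Gamma(2-tj)$. Then \eqref{eq:B} reads
\[
B^\sigma_{\lambda,\mu}=\frac{G_nH_\lambda H_\mu J_{\sigma+1}}{H_{\lambda-n}H_{\mu-n}J_{\sigma+n+1}},
\qquad\text{so that}\qquad
B^{\lambda+1}_{1,\lambda}=1,\quad B^{\lambda-1}_{1,\lambda}=\frac{\Gamma(1-t)\,\Gamma(1-t\lambda)}{\Gamma(2-t(\lambda+1))}.
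\]
With $Z=G_mH_aH_bJ_{\nu+1}/(H_kH_lJ_s)$ and $\rho=\Gamma(t)\Gamma(1-t)$, this gives for admissible labels
\begin{align*}
\frac{Z_{\nu-1}}Z&=\frac{\Gamma(1-tk)\,\Gamma(1-tl)\,\Gamma(2-ts)}{\Gamma(2-t(k+l))},&
\frac{Z_{\nu+1}}Z&=\frac{\rho\;\Gamma(1-t(k+l))}{\Gamma(tm)},\\
\frac{\hat Z_{a+1}}Z&=\Gamma(1-t(k+m))\,\Gamma(1-tl),&
\frac{\hat Z_{a-1}}Z&=\frac{\rho\;\Gamma(1-tk)\,\Gamma(2-ts)}{\Gamma(tm)\,\Gamma(2-t(k+m))}.
\end{align*}
In each $Z_\varsigma\mathsf C_{\varsigma\mu}/\hat Z_\mu$ the Gamma functions either cancel or pair up by the reflection formula,
\[
\Gamma(tn)\,\Gamma(1-tn)=-\Gamma(tn-1)\,\Gamma(2-tn)=\frac\rho{[n]},
\]
and the result is $\mathsf F_{\varsigma\mu}$. This proves \eqref{eq:main} for $\lambda_2=1$ and the highest weight vectors, and hence $(\mathrm A_1)$.
\end{proof}

\subsection{Reduction to the special case}\label{sub:induction}

Fix labels $\lambda_0,\dots,\lambda_N,\lambda_\infty$ and vectors $w,w'$. For each shape $\tau$, the Clebsch--Gordan rule shows that the $\iota_T$ with $T$ of shape $\tau$ form a basis of
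\[
\mathcal H=\Hom_{\Uq}\big(\M_{\lambda_\infty},\,\M_{\lambda_N}\otimes\dots\otimes\M_{\lambda_0}\big).
\]
We may therefore define a linear map $\sF_\tau$ from $\mathcal H$ to functions on $\dom$ by
\[
\sF_\tau[\iota_T]=\langle w',\Y_T(w)\rangle .
\]
For $N=2$, the identity \eqref{eq:main} says that $\sF_{2(10)}=\sF_{(21)0}$. Absolute convergence allows us to use this identity inside a larger tree.

\begin{lem}\label{lem:move}
Let the shape $\tau'$ be obtained from $\tau$ by replacing a subtree $S_2(S_1S_0)$ with $(S_2S_1)S_0$. If $(\mathrm A_\lambda)$ holds for every label $\lambda$ that the edge leaving $S_2$ can carry, then $\sF_\tau=\sF_{\tau'}$.
\end{lem}

\begin{proof}
Let $T$ have shape $\tau$. Let $T_\mu$ be the tree of shape $\tau'$ with the label $\mu$ on the new edge and the labels of $T$ on all others. By \eqref{eq:6j} we have $\iota_T=\sum_\mu c_\mu\iota_{T_\mu}$, where the $c_\mu$ are $6j$-symbols. We must show that $\langle w',\Y_T(w)\rangle=\sum_\mu c_\mu\langle w',\Y_{T_\mu}(w)\rangle$ at each $x\in\dom$.

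Let $j_i$ be the lowest leaf of $S_i$. The two shapes have the same variables except at the two vertices that were changed, and
\[
0<x_{j_2}-x_{j_1}\le x_N-x_{j_1}<x_{j_1}-x_{j_1-1}\le x_{j_1}-x_{j_0}.
\]
Fix the levels on all the edges that the two shapes share. Then $S_2,S_1,S_0$ supply three vectors, and the rest of the tree together with $w'$ supplies a dual vector. These four vectors are the same for $T$ and for all $T_\mu$. Summing over the level on the one remaining edge gives the two sides of \eqref{eq:main} at the points $x_{j_1}-x_{j_0}$ and $x_{j_2}-x_{j_0}$, which agree by hypothesis. Finally we sum over the levels that were fixed. This order of summation is allowed by Proposition~\ref{prop:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $(\mathrm A_1)$ and $(\mathrm A_\lambda)$ together imply $(\mathrm A_{\lambda'})$ for every $\lambda'\in\Sel(1,\lambda)$. Starting from Proposition~\ref{prop:base}, this gives $(\mathrm A_0)$ and $(\mathrm A_2)$, and then $(\mathrm A_3),(\mathrm A_4),\dots$ in turn.

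Take $N=3$, the leaf labels $\lambda_3=1$, $\lambda_2=\lambda$, $\lambda_1$, $\lambda_0$, and the highest weight vectors. Consider the four moves
\[
(32)(10)\;\longleftarrow\;3(2(10))\;\longrightarrow\;3((21)0)\;\longrightarrow\;(3(21))0\;\longrightarrow\;((32)1)0 .
\]
In each of them $S_2$ is leaf $3$ or leaf $2$, with label $1$ or $\lambda$. Lemma~\ref{lem:move} thus gives $\sF_{(32)(10)}=\sF_{((32)1)0}$.

Take \eqref{eq:6j} with $\lambda'$ in place of $\lambda_2$, compose it with $\iota^{1,\lambda}_{\lambda'}\otimes\id\otimes\id$, and apply this common map. Set $x_0=0$ and $x_3=x_2+\eps$, and write $\xi=\Y^{\lambda'}_{1,\lambda}(v_1,\eps)v_\lambda$. The result is
\begin{align*}
&\big\langle v',\,\Y^{\lambda_\infty}_{\lambda',\varsigma}(\xi,x_2)\,\Y^\varsigma_{\lambda_1,\lambda_0}(v_{\lambda_1},x_1)\,v_{\lambda_0}\big\rangle\\
&\qquad=\sum_\mu\sixj{\lambda'}{\lambda_1}{\mu}{\lambda_0}{\lambda_\infty}{\varsigma}
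\big\langle v',\,\Y^{\lambda_\infty}_{\mu,\lambda_0}\big(\Y^\mu_{\lambda',\lambda_1}(\xi,x_2-x_1)v_{\lambda_1},\,x_1\big)\,v_{\lambda_0}\big\rangle .
\end{align*}
Given $0<x_2-x_1<x_1$, this holds for all small $\eps>0$, because the point then lies in $\dom$. Both sides are $\eps^{h(\lambda')-h(1)-h(\lambda)}$ times convergent power series in $\eps$. The leading coefficient of $\xi$ is $B^{\lambda'}_{1,\lambda}v_{\lambda'}$, and $B^{\lambda'}_{1,\lambda}\neq0$. Comparing the constant terms therefore gives \eqref{eq:main} for $\lambda_2=\lambda'$ and the highest weight vectors. By Corollary~\ref{cor:reduce}, $(\mathrm A_{\lambda'})$ follows.
\end{proof}

\subsection{An application to multipoint functions}

The same lemma shows that the quantum group governs the compositions of any number of intertwining operators.

\begin{cor}
For any $N$, any labels and any $w,w'$, there is a linear map $\sF$ from $\mathcal H$ to analytic functions on $\chamber$ such that $\sF[\iota_T]=\langle w',\Y_T(w)\rangle$ on $\dom_T$, for every labelled tree $T$ of every shape.
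\end{cor}

\begin{proof}
Define $\sF$ by means of the shape $N(\cdots(2(10))\cdots)$, for which $\dom_T=\chamber$. Every other shape is reached from this one by moves as in Lemma~\ref{lem:move}, so the formula holds on $\dom$. It extends to the connected set $\dom_T$ by analyticity.
\end{proof}

\begin{thebibliography}{CJORY21}

\bibitem[AAR99]{AAR99}
G.~E. Andrews, R.~Askey, and R.~Roy.
\emph{Special Functions}. Cambridge University Press, 1999.

\bibitem[BPZ84]{BPZ84}
A.~A. Belavin, A.~M. Polyakov, and A.~B. Zamolodchikov.
Infinite conformal symmetry in two-dimensional quantum field theory.
\emph{Nucl. Phys. B}, 241:333--380, 1984.

\bibitem[BSA88]{BSA88}
L.~Benoit and Y.~Saint-Aubin.
Degenerate conformal field theories and explicit expressions for some null vectors.
\emph{Phys. Lett. B}, 215:517--522, 1988.

\bibitem[CDN26]{CDN26}
T.~Creutzig, G.~Dhillon, and S.~Nakatsuka.
The Kazhdan--Lusztig category of $W$-algebras of simply-laced Lie algebras at irrational levels.
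arXiv:2603.04667, 2026.

\bibitem[CGR94]{CGR94}
E.~Cremmer, J.-L. Gervais, and J.-F. Roussel.
The quantum group structure of 2D gravity and minimal models II: The genus-zero chiral bootstrap.
\emph{Comm. Math. Phys.}, 161:597--630, 1994.

\bibitem[CJORY21]{CJORY21}
T.~Creutzig, C.~Jiang, F.~Orosz Hunziker, D.~Ridout, and J.~Yang.
Tensor categories arising from the Virasoro algebra.
\emph{Adv. Math.}, 380:107601, 2021.

\bibitem[FFK89]{FFK89}
G.~Felder, J.~Fr\"ohlich, and G.~Keller.
Braid matrices and structure constants for minimal conformal models.
\emph{Comm. Math. Phys.}, 124:647--664, 1989.

\bibitem[FHL93]{FHL93}
I.~B. Frenkel, Y.-Z. Huang, and J.~Lepowsky.
On axiomatic approaches to vertex operator algebras and modules.
\emph{Mem. Amer. Math. Soc.}, 104, 1993.

\bibitem[FZ12]{FZ12}
I.~Frenkel and M.~Zhu.
Vertex algebras associated to modified regular representations of the Virasoro algebra.
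\emph{Adv. Math.}, 229:3468--3507, 2012. arXiv:1012.5443.

\bibitem[Ger90]{Ger90}
J.-L. Gervais.
The quantum group structure of 2D gravity and minimal models I.
\emph{Comm. Math. Phys.}, 130:257--283, 1990.

\bibitem[HLZ]{HLZ}
Y.-Z. Huang, J.~Lepowsky, and L.~Zhang.
Logarithmic tensor category theory, I--VIII.
See in particular Part~VI, arXiv:1012.4202, and Part~VIII, arXiv:1110.1931.

\bibitem[Hua05]{Hua05}
Y.-Z. Huang.
Differential equations and intertwining operators.
\emph{Commun. Contemp. Math.}, 7:375--400, 2005.

\bibitem[Kas95]{Kas95}
C.~Kassel.
\emph{Quantum Groups}. Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem[KK22]{KK22}
S.~Koshida and K.~Kyt\"ol\"a.
The quantum group dual of the first-row subcategory for the generic Virasoro VOA.
\emph{Comm. Math. Phys.}, 389:1135--1213, 2022. arXiv:2105.13839.

\bibitem[Kos25]{Kos25}
S.~Koshida.
Module categories of the generic Virasoro VOA and quantum groups.
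\emph{SIGMA}, 21:039, 2025.

\bibitem[KP20]{KP20}
K.~Kyt\"ol\"a and E.~Peltola.
Conformally covariant boundary correlation functions with a quantum group.
\emph{J. Eur. Math. Soc.}, 22:55--118, 2020.

\bibitem[Mor22]{Mor22}
Y.~Moriwaki.
Vertex operator algebra and parenthesized braid operad.
arXiv:2209.10443, 2022.

\bibitem[MS89]{MS89}
G.~Moore and N.~Seiberg.
Classical and quantum conformal field theory.
\emph{Comm. Math. Phys.}, 123:177--254, 1989.

\bibitem[Run99]{Run99}
I.~Runkel.
Boundary structure constants for the A-series Virasoro minimal models.
\emph{Nucl. Phys. B}, 549:563--578, 1999.

\end{thebibliography}

\end{document}
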